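\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Small stretch factors from a single 3-manifold]{Small stretch factors on punctured surfaces from a single 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $l_{g,n}$ be the least entropy of a pseudo-Anosov map on a surface of genus $g$ with $n$ punctures. Yazdi proved that $l_{g,n}$ has order $\frac1g$ when $n$ is fixed, and that the constants are uniform when $g\geq Cn\log^2(n)$. We give a short proof of both statements, valid in the larger region $g\geq Cn$. All the maps come from fibrations of one 3-manifold. A variant of the construction gives the same order whenever $\frac ng$ is bounded, which answers a question of Yazdi.
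\end{abstract}

\maketitle

\section{Introduction}

Write $S_{g,n}$ for the orientable surface of genus $g$ with $n$ punctures, and $\mathrm{Mod}(S_{g,n})$ for its mapping class group, whose elements may permute the punctures. A \emph{pseudo-Anosov} map $f$ preserves two transverse measured singular foliations, and scales their measures by $\lambda(f)$ and $\lambda(f)^{-1}$. Here $\lambda(f)>1$ is the \emph{stretch factor}, and its logarithm is the topological entropy of $f$. We are concerned with the size of
\[ l_{g,n}=\min\{\log\lambda(f) \mid f\in \mathrm{Mod}(S_{g,n}) \text{ is pseudo-Anosov}\}. \]

Penner \cite{Penner} established the general lower bound
\begin{equation}\label{penner}
l_{g,n}\geq \frac{\log 2}{12g-12+4n},
\end{equation}
and gave examples showing that $l_{g,0}$ has order $\frac1g$. He expected a similar upper bound in the presence of punctures. This was confirmed by Yazdi \cite{Yazdi}, whose main theorem is the following.

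\begin{thm}[Yazdi]\label{main}
For each $n\geq 0$ there are $B_1(n),B_2(n)>0$ such that
\[ \frac{B_1(n)}{g}\leq l_{g,n}\leq \frac{B_2(n)}{g}\qquad\text{for all } g\geq 2. \]
\end{thm}

Other rays in the $(g,n)$ plane had been studied earlier. Valdivia \cite{Valdivia} found the order $\frac1g$ on each ray of positive rational slope through the origin, with constants depending on the ray. Tsai \cite{Tsai} found the order $\frac{\log n}{n}$ for fixed $g\geq2$. Yazdi also showed that the constants in Theorem \ref{main} can be chosen independently of $n$ in the region $g\geq Cn\log^2(n)$. Our proof gives this without the logarithms.

\begin{thm}\label{uniform}
There are universal constants $A,B,C>0$ such that
\[ \frac{B}{g}\leq l_{g,n}\leq \frac{A}{g}\qquad\text{for all } n\geq 1 \text{ and } g\geq Cn. \]
\end{thm}

In view of \eqref{penner}, the content of these theorems is the upper bound. Yazdi builds a two-parameter family of maps and estimates their stretch factors by counting paths in graphs. He reaches the missing genera with a genus two surface in each mapping torus. His uniform bound needs a second family, and Iwaniec's estimate \cite{Iwaniec} for the Jacobsthal function. His strategy has since been carried over to non-orientable surfaces \cite{KPW}.

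We use one mapping torus for all $g$ and $n$, and only those cohomology classes that lie close to one ray in its fibered cone. No stretch factor has to be estimated, because entropy is continuous on the cone. What remains is to write down a class whose fiber has the required genus and number of punctures. The proof of Theorems \ref{main} and \ref{uniform} is in Section \ref{construction}.

Yazdi ends his paper by asking for the behaviour of $l_{g,n}$ on a cone $r_1n<g<r_2n$. A short additional argument in Section \ref{cones} gives the answer.

\begin{thm}\label{cone}
For each $R>0$ there are $A(R),B(R)>0$ such that
\[ \frac{B(R)}{g}\leq l_{g,n}\leq \frac{A(R)}{g}\qquad\text{for all } g\geq 2 \text{ and } 0\leq n\leq Rg. \]
\end{thm}

\section{Background}

\subsection{Thurston's construction of pseudo-Anosov maps}
Denote the Dehn twist along a simple closed curve $a$ by $T_a$. Thurston showed that $T_aT_b^{-1}$ is pseudo-Anosov whenever $a$ and $b$ fill the surface \cite{Thurston88}, \cite[Theorem 14.1]{FM}. We use this in the following well known form, on surfaces of genus two.

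\begin{lem}\label{twist}
Let $\psi$ be pseudo-Anosov, and let $a,b$ be essential simple closed curves. For large $N$, the curves $a$ and $\psi^N(b)$ fill, and $T_a\psi^NT_b^{-1}\psi^{-N}$ is pseudo-Anosov.
\end{lem}

\begin{proof}
The distance from $a$ to $\psi^N(b)$ in the curve complex tends to infinity \cite[Proposition 4.6]{MM}, and curves at distance at least three fill. The map in question is $T_aT_{\psi^N(b)}^{-1}$.
\end{proof}

\subsection{Fibered cones and entropy}
When forming a mapping torus we replace the punctures by boundary circles. The result is a compact 3-manifold whose boundary components are tori. We continue to call the boundary circles of a fiber its punctures.

\begin{thm}[Thurston, Fried]\label{TF}
Let $M$ be the mapping torus of a pseudo-Anosov map. The classes in $H^1(M;\R)$ of closed 1-forms that are nonsingular on $M$ and on $\partial M$ make up a disjoint union of open convex cones, the \emph{fibered cones}. Let $\cC$ be one of them.
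\begin{enumerate}
\item Each primitive integral class $\alpha\in\cC$ is the class of a fibration $M\to S^1$, with connected fiber $F_\alpha$ unique up to isotopy, and with pseudo-Anosov monodromy $f_\alpha$.
\item There is a linear function $x\colon H^1(M;\R)\to\R$ with $x(\alpha)=-\chi(F_\alpha)$ for all such $\alpha$.
\item There is a continuous function $h\colon\cC\to(0,\infty)$, homogeneous of degree $-1$, with $h(\alpha)=\log\lambda(f_\alpha)$ for all such $\alpha$.
\item Fix one of these monodromies and suspend it, together with its invariant foliations. Each $F_\alpha$ can be chosen to be a cross section of the resulting flow. Its first return map is $f_\alpha$, and the suspended foliations meet $F_\alpha$ in the invariant foliations of $f_\alpha$.
\end{enumerate}
\end{thm}

The cones and the function $x$, which is the Thurston norm on $\cC$, come from \cite{Thurston86}. The statements about monodromies are from \cite{Fried79,Fried82}. For manifolds with boundary see also \cite{McMullen} and \cite[Appendix A]{Landry}.

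\subsection{Punctures and prongs}
If $f$ is pseudo-Anosov, then an $f$-invariant set of punctures, each having at least two prongs, can be filled in. The foliations extend over these points, so the new map is pseudo-Anosov with the same stretch factor. Prongs are counted by the following standard lemma.

\begin{lem}\label{prongs}
Let $M$ and $\cC$ be as above, and let $Y$ be a boundary torus of $M$. There is a class $d\in H_1(Y;\Z)$ with the following property. If $\alpha\in\cC$ is primitive and integral, and $\alpha|_Y$ is $n$ times a primitive class, then $F_\alpha$ has exactly $n$ punctures on $Y$, each with $\alpha(d)/n$ prongs. In particular $\alpha(d)\geq1$.
\end{lem}

\begin{proof}
The fiber of the restricted fibration $Y\to S^1$ consists of $n$ circles, which $f_\alpha$ permutes cyclically. The singular leaves of the suspended stable foliation end on $Y$ along finitely many closed orbits of the flow. Let $d$ be the sum of their classes. By Theorem \ref{TF}(4), the prongs at our $n$ punctures correspond to the points where $F_\alpha$ crosses these orbits. Every crossing is positive, so there are $\alpha(d)$ of them, shared equally among the $n$ circles.
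\end{proof}

\section{Construction of the maps}\label{construction}

\begin{thm}\label{upper}
There are universal constants $A,C>0$ such that $l_{g,n}\leq \frac Ag$ for all $n\geq1$ and $g\geq Cn$.
\end{thm}

\begin{proof}\ \\
\textbf{Outline:} We find a mapping torus $M$ with two boundary tori and fibered class $\tau$, together with three more classes $\beta$, $\sigma$ and $v$. The maps are the monodromies of
\[ n(k\tau+\beta)+r\sigma+v. \]
The first term puts $n$ punctures on each boundary torus, and the other two vanish on $\partial M$. Each copy of $\sigma$ raises the genus by one, and $v$ makes the fiber connected.

\medskip
\textbf{Step 1:} Let $\Sigma$ be a closed oriented surface of genus two, and let $p,q\in\Sigma$ be distinct points. By a \emph{braid} we mean a smooth isotopy $(f_t)_{0\leq t\leq 1}$ of $\Sigma$ from the identity to a map $f_1$ that fixes $p$ and $q$. Its \emph{strands} are the loops $f_t(p)$ and $f_t(q)$. It \emph{represents} the class of $f_1$ in the group $G$ of mapping classes of $\Sigma-\{p,q\}$ that fix both punctures.

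\begin{lem}\label{seed}
There is a braid that represents a pseudo-Anosov class $f$, and whose strands are both homologous in $\Sigma$ to the same oriented non-separating simple closed curve $\gamma$.
\end{lem}

\begin{proof}
Let $K\subset G$ consist of the classes represented by braids with null-homologous strands. Concatenating braids adds the homology classes of their strands, and conjugating a braid by a diffeomorphism replaces the strands by their images. So $K$ is a normal subgroup. If $c$ bounds a disk containing $p$ and $q$, then rotating this disk through a full turn shows that $T_c\in K$. Take any pseudo-Anosov $\varphi\in G$. By Lemma \ref{twist}, for large $N$ the element $\psi=T_c\varphi^NT_c^{-1}\varphi^{-N}$ of $K$ is pseudo-Anosov.

Now let $a$ and $b$ bound an annulus that contains $p$ and $q$ and has non-separating core $\gamma$. Rotating the annulus through a full turn gives a braid representing $T_aT_b^{-1}$. Both of its strands are homologous to $\gamma$, suitably oriented. By Lemma \ref{twist} again,
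\[ f=T_a\psi^NT_b^{-1}\psi^{-N}=\big(T_aT_b^{-1}\big)\big(T_b\psi^NT_b^{-1}\cdot\psi^{-N}\big) \]
is pseudo-Anosov for large $N$. The second factor is in $K$, so it does not change the homology classes of the strands.
\end{proof}

\textbf{Step 2:} Let $L_1,L_2\subset\Sigma\times S^1$ be the graphs of the two strands, where $S^1=\R/\Z$ has coordinate $t$. We take the braid to be stationary near $t=0$ and $t=1$, so that these curves are smooth. The exterior $M$ of $L_1\cup L_2$ is the mapping torus of $f$, and the class of its fibration is $\tau=[dt]$. Let $\cC$ be the fibered cone containing $\tau$, with functions $x$ and $h$ as in Theorem \ref{TF}. Since the fiber is $S_{2,2}$, we have $x(\tau)=4$.

Denote the boundary torus around $L_i$ by $Y_i$ and its meridian by $\mu_i$. Choose a loop $\delta$ in the fiber $M\cap(\Sigma\times\{0\})$ such that $\gamma$ and $\delta$ belong to a basis of $H_1(\Sigma;\Z)$. Note that $\tau(\mu_i)=\tau(\delta)=0$.

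\begin{lem}\label{classes}
There are classes $\beta,\sigma,v\in H^1(M;\Z)$ such that:
\begin{enumerate}
\item $\beta(\mu_i)=\pm1$ for $i=1,2$;
\item $\sigma$ and $v$ vanish on $Y_1$ and $Y_2$, while $\sigma(\delta)=0$ and $v(\delta)=1$;
\item $x(\sigma)=2$ and $x(v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\Sigma\times S^1$, both $L_1$ and $L_2$ have homology class $[\gamma]+[S^1]$. Hence $L_1-L_2$ bounds an integral 2-chain. Intersection number with this chain is a class $\beta$ satisfying (1).

Choose $u,v\in H^1(\Sigma;\Z)$ with $u(\gamma)=v(\delta)=1$ and $u(\delta)=v(\gamma)=0$. Pull them back to $\Sigma\times S^1$, restrict them to $M$, and set $\sigma=\tau-u$. The classes $\sigma$ and $v$ are defined on all of $\Sigma\times S^1$ and vanish on $L_1$ and $L_2$. Thus they vanish on $Y_1$ and $Y_2$, and (2) holds.

For (3), let $y$ be $u$ or $v$, and represent it by a smooth map $\theta\colon\Sigma\to S^1$. For a positive integer $m$, the map
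\[ \Theta\colon\Sigma\times S^1\to S^1,\qquad \Theta(z,t)=mt+\theta(z), \]
is a fibration. Its fiber covers $\Sigma$ with degree $m$, and so has Euler characteristic $-2m$. If $m$ is large, then $\Theta$ has positive derivative along each $L_i$. It therefore restricts to a fibration of $M$, whose fiber has $m+y(\gamma)$ punctures on each $Y_i$. The class $m\tau+y$ of this fibration is primitive, and lies in $\cC$ for large $m$. Hence
\[ x(m\tau+y)=2m+2\big(m+y(\gamma)\big). \]
As $x$ is linear and $x(\tau)=4$, we get $x(y)=2y(\gamma)$. So $x(v)=0$ and $x(\sigma)=4-2=2$.
\end{proof}

\textbf{Step 3:} Let $d$ be the class given by Lemma \ref{prongs} for the torus $Y_2$. Then
\[ U=\Big\{\xi\in\cC \ \Big|\ x(\xi)<6,\quad h(\xi)<2h(\tau),\quad \xi(d)>\tfrac12\Big\} \]
is an open neighbourhood of $\tau$. For integers $n\geq1$, $k\geq 1$ and $0\leq r<2n$, define
\[ \alpha=n(k\tau+\beta)+r\sigma+v,\qquad\text{so that}\qquad \frac{\alpha}{nk}=\tau+\frac1k\Big(\beta+\frac rn\,\sigma+\frac1n\,v\Big). \]
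The last bracket is bounded independently of $n$ and $r$. So there is a universal integer $k_0\geq2$ such that $\frac{\alpha}{nk}\in U$ whenever $k\geq k_0$. Assume from now on that $k\geq k_0$.

The class $\alpha$ lies in $\cC$. It is primitive, because its values $\alpha(\mu_1)=\pm n$ and $\alpha(\delta)=n\beta(\delta)+1$ are coprime. Its restriction to $Y_i$ is $n$ times the restriction of $k\tau+\beta$, which is primitive since it takes the value $\pm1$ on $\mu_i$. By Lemma \ref{prongs}, the fiber $F_\alpha$ has exactly $n$ punctures on each of $Y_1$ and $Y_2$. Its genus $g$ is therefore given by
\begin{equation}\label{genus}
2g-2+2n=x(\alpha)=2(2nk+r)+n\,x(\beta).
\end{equation}
The three inequalities defining $U$ now give, in order,
\begin{equation}\label{bounds}
g\leq\frac{x(\alpha)}2<3nk,\qquad \log\lambda(f_\alpha)<\frac{2h(\tau)}{nk},\qquad \frac{\alpha(d)}{n}>\frac k2\geq1.
\end{equation}
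By the last of these, each puncture on $Y_2$ has at least two prongs. Filling in these $n$ punctures gives a pseudo-Anosov map on $S_{g,n}$ with stretch factor $\lambda(f_\alpha)$. By the first two, $g\log\lambda(f_\alpha)<6h(\tau)$.

\medskip
\textbf{Final Step:} Fix $n\geq 1$. As $k\geq k_0$ and $0\leq r<2n$ vary, $2nk+r$ runs through all integers from $2nk_0$ on. By \eqref{genus}, the genus $g$ runs through all integers from its value at $(k,r)=(k_0,0)$ on. By \eqref{bounds}, that value is less than $3nk_0$. The theorem follows, with $C=3k_0$ and $A=6h(\tau)$.
\end{proof}

\begin{remark}
McMullen \cite{McMullen} was the first to obtain entropy of order $\frac1g$ from the fibrations of a fixed manifold. Counting punctures by divisibility on the boundary tori, and then filling in those with at least two prongs, is the method of Aaber--Dunfield \cite{AD}, Hironaka \cite{Hironaka} and Kin--Takasawa \cite{KT}. Raising the genus by adding a class with $x=2$ is Yazdi's device, which he takes from \cite{LM,ALM}. In his setting the number of copies added is not small compared with the fiber in general, and the class must be realized by a surface in the closure of the cone. Here $r\sigma$ is a small perturbation, so only the number $x(\sigma)$ matters. What we add to these ideas is the choice of $M$, which makes the number of punctures and the genus independent parameters in a single cone. We have not computed the resulting constants.
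\end{remark}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}]
The upper bound in Theorem \ref{uniform} is Theorem \ref{upper}. Since $C\geq1$, we have $n\leq g$, and \eqref{penner} gives $B=\frac{\log2}{16}$.

In Theorem \ref{main}, inequality \eqref{penner} gives $B_1(n)=\frac{\log 2}{12+4n}$. The upper bound for $n=0$ is Penner's. For $n\geq1$, let $B_2(n)$ be the largest of $A$ and the finitely many numbers $g\,l_{g,n}$ with $2\leq g<Cn$.
\end{proof}

Yazdi's uniform bound is contained in Theorem \ref{uniform}. Indeed, for $n\geq2$ the inequality $g\geq \frac{C}{\log^2(2)}\,n\log^2(n)$ implies $g\geq Cn$. For $n=1$, the finitely many genera $1\leq g<C$ are absorbed into the constants.

\section{Uniform bounds on cones}\label{cones}

When $n$ is comparable to $g$, the classes coming from $\Sigma\times S^1$ are enough, provided the link is adapted to the ratio $\frac ng$. We use a special case of a theorem of Cremaschi and Rodr\'iguez-Migueles \cite{CRM}, which extends one in \cite{FH}.

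\begin{thm}[Cremaschi--Rodr\'iguez-Migueles]\label{crm}
Let $a_1,a_2$ be simple closed geodesics that fill a closed oriented hyperbolic surface $\Sigma$. If $L_1\cup L_2\subset\Sigma\times S^1$ is a link such that $L_i$ projects homeomorphically onto $a_i$, then its complement is hyperbolic of finite volume.
\end{thm}

\begin{proof}[Proof of Theorem \ref{cone}]
The lower bound is \eqref{penner}. For the upper bound, Theorems \ref{main} and \ref{uniform} leave the case $\frac ng\in[\frac1C,R]$. This interval is compact, and finitely many pairs $(g,n)$ can be absorbed into the constant. So it suffices to fix $\rho>0$ and to bound $g\,l_{g,n}$ when $g$ is large and $\frac ng$ is close to $2\rho$.

\medskip
\textbf{Step 1:} Give the genus two surface $\Sigma$ a hyperbolic metric. Lemma \ref{twist}, with $a=b$ separating, provides a pseudo-Anosov map that acts trivially on $H_1(\Sigma)$. Take two simple closed curves meeting once, and apply a high power of this map to one of them. We obtain filling simple closed geodesics $a_1,a_2\colon\R/\Z\to\Sigma$ whose classes belong to a basis of $H_1(\Sigma;\Z)$. Let $u_1,u_2,v$ be closed 1-forms representing three members of the dual basis, with $u_i$ dual to $a_i$. Set $\omega=dt+\rho(u_1+u_2)$, and define closed curves in $\Sigma\times S^1$ by
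\[ L_i(s)=\Big(a_i(s),\ t_i+\rho s-\rho\int_0^s a_i^*(u_1+u_2)\Big). \]
For generic constants $t_1,t_2$ these curves are disjoint. They satisfy $\int_{L_i}dt=0$ and $\omega(L_i'(s))=\rho>0$. By Theorem \ref{crm}, the exterior $M$ of $L_1\cup L_2$ is hyperbolic.

\medskip
\textbf{Final Step:} Consider the closed form
\[ \alpha=(g-1)\,dt+\Big\lfloor \frac n2\Big\rfloor u_1+\Big\lceil \frac n2\Big\rceil u_2+v, \]
whose class is integral and primitive. If $g$ is large and $\frac ng$ is close to $2\rho$, then $\frac1g\alpha$ is uniformly close to $\omega$, and so is positive along $L_1$ and $L_2$. As in the proof of Lemma \ref{classes}, $\alpha$ then defines a fibration of $M$. The fiber is a connected cover of $\Sigma$ of degree $g-1$, punctured at $\int_{L_1}\alpha+\int_{L_2}\alpha=n$ points. In other words, it is $S_{g,n}$. The monodromy is pseudo-Anosov because $M$ is hyperbolic \cite{Thurston98}, so Theorem \ref{TF} applies to $M$.

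The form $\omega$ is nonsingular on $M$ and, if the tubes around the $L_i$ are thin, on $\partial M$. Hence $[\omega]$ lies in a fibered cone. By continuity of its entropy function $h$,
\[ g\,l_{g,n}\leq g\,h([\alpha])=h\big(\tfrac1g[\alpha]\big)<2h([\omega]) \]
for $g$ large and $\frac ng$ close to $2\rho$.
\end{proof}

By Tsai's theorem the order $\frac1g$ does not persist when $\frac ng$ is unbounded, and our arguments leave that region open.

\begin{question}
What is the order of $l_{g,n}$, as a function of both variables, when $\frac ng\to\infty$?
\end{question}

\end{document}
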